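\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Optimal regret for quantum bandits with arms in superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study regret minimisation in stochastic bandits whose rewards, bounded in $[0,1]$, are prepared by a quantum oracle. If each oracle call is addressed to one classically chosen arm, the minimax regret with $n$ arms and $T$ rounds is known to be of order $n\log(1+T/n)$. How this changes when the oracle accepts a superposition of arms has been left open. Charging every call the mean gap of the arms it addresses, we show that
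\[
\mbox{minimax regret}\begin{cases}
\asymp \min\{T,\sqrt n\}, & \mbox{with $n$ arms},\\
\gtrsim d\log(1+T/d), & \mbox{for linear bandits in dimension $d\ge3$},\\
\lesssim d\log(2d)\log^2(T), & \mbox{for linear bandits in dimension $d$}.
\end{cases}
\]
The first rate contains no logarithmic factor. It is attained by a single policy, which knows neither the horizon nor the gaps, and whose total regret over an infinite horizon is $O(\sqrt n)$. For linear bandits, superposition lowers the dependence on the dimension from $d^{3/2}$ to $d$, up to logarithms, but does not remove the dependence on the horizon.
\end{abstract}

\section{Introduction}

This paper concerns the stochastic multi-armed bandit problem with quantum access to the rewards. There are $n$ arms with unknown means $\mu_1,\ldots,\mu_n$ and gaps $\Delta_i=\max_{i'}\mu_{i'}-\mu_i$. The reward of arm $i$ is prepared by a unitary $O_i$. Each call to $O_i$ takes one round and costs $\Delta_i$, and the aim is to keep the total cost, the regret, small. The model applies when rewards come from a simulator that can be run on a quantum computer. Such a simulator takes the arm as an input, so it can also be run on a superposition of arms.

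With classical samples, the minimax regret is of order $\sqrt{nT}$ \citep[e.g.][]{LS}. \citet{Wan} obtained $O(n\log T)$ with quantum oracles. Their policy is \emph{arm-wise}, meaning that every call goes to one classically selected arm. \citet{LiuA} and \citet{Hu} proved that this order cannot be improved by arm-wise policies. For linear bandits in dimension $d$, \citet{LiuB} proved the arm-wise lower bound $d^{3/2}\log(1+T/d^{3/2})$, which is tight up to logarithms.

Superpositions of arms are known to speed up best-arm identification \citep{Wang}, where all calls have the same price. \citet[Section~7]{Hu} leave open how they affect regret. The difficulty is that a quantum search keeps much of its amplitude on bad arms while it runs. Moreover, the search has to be repeated at ever finer resolutions, since a slightly better arm can never be ruled out.

\subsection{List of contributions}

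\begin{itemize}
\item We construct a policy whose regret is $O(\sqrt n)$ for all instances and all horizons, and we prove a matching lower bound. This determines the minimax regret up to absolute constants for every $n$ and $T$. The gain over arm-wise policies is unbounded even for two arms.
\item The policy is built on a search routine that rarely calls bad arms. When it looks for improvements of size $\delta$, an arm that is worse by $x\ge\delta$ is called with probability $O\{n^{-1}(\delta/x)^{3/2}\}$ in every round.
\item For linear bandits with arbitrary finite action sets, we determine the minimax regret up to logarithmic factors, and show that a factor $\log T$ is necessary.
\end{itemize}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Let $x_+=\max\{x,0\}$, and let $\Delta_{(m)}$ be the $m$th smallest gap. For a random variable $X$, let $\|X\|_8=(\E|X|^8)^{1/8}$. Throughout, $\Lambda=2^{20}$.

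\section{Methods}

We begin with the oracle and the regret.

\begin{definition}[Reward oracle]\label{def-oracle}
The reward register is finite-dimensional, and each of its basis vectors $\ket\omega$ carries a known reward $y(\omega)\in[0,1]$. Arm $i$ is an unknown unitary $O_i$ on this register, with mean $\mu_i=\sum_\omega y(\omega)|\bra\omega O_i\ket0|^2$. The oracle is $O=\sum_i\ket i\bra i\otimes O_i$, and its first register is called the arm register.
\end{definition}

\begin{definition}[Policy and regret]\label{def-regret}
In each round, a policy performs quantum operations and measurements that do not involve $O$, and then makes one call. A call applies $O$, $O^\dagger$ or the identity, as selected by a control register. Let $p_t(i)$ be the probability that measuring the arm register just before the $t$th call would give $i$. We say that arm $i$ is called with probability $p_t(i)$. The regret is
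\[
R_T=\sum_{t=1}^T\sum_{i=1}^n p_t(i)\Delta_i .
\]
\end{definition}

\begin{remark}
For an arm-wise policy, $R_T$ is the usual expected regret. Waiting is not free: a branch of the computation that does not use the oracle must still hold an arm and pay its gap. The sum $\sum_tp_t(i)$ is the query magnitude of \citet{BBBV}, which also underlies the quantum Las Vegas complexity of \citet{BY}.
\end{remark}

Our policy keeps a classical \emph{incumbent} arm $j$ and looks for an arm $i$ with a positive improvement $x_i=\mu_i-\mu_j$. Candidates are screened by filters, each of which multiplies the amplitude of candidate $i$ by a polynomial in $x_i$. Lemma~\ref{lem-poly} provides a non-decreasing polynomial $f[a,b,\eta]:[-1,1]\to[0,1]$ that is at most $\eta$ to the left of $a$ and at least $1-\eta$ to the right of $b$.

\begin{definition}[Filters]\label{def-filters}
Given a resolution $\delta\in(0,1]$ and an integer $s\ge1$, let $K=\lfloor\log_4(1/\delta)\rfloor$, $\eta_u=\Lambda^{-|u|-1}$ and $\eta_*=(\Lambda n)^{-4}$. The filter of level $u$ is
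\[
f_u=\begin{cases}
(1-\eta_u)\,f[-4^{|u|}\delta,\,0,\,\eta_u], & -K\le u\le0,\\
(1-\eta_u)\,f[\delta/2,\,\delta,\,\eta_u], & 1\le u\le s,\\
f[\delta/2,\,\delta,\,\eta_*]-f[\delta/2,\,\delta,\,\eta_*](0), & u=s+1.
\end{cases}
\]
\end{definition}

The search uses a candidate register with basis $\ket1,\ldots,\ket n$, a seed qubit, and one block of ancillas for each level. For $u\ge-K-1$, let $\mathcal H_u$ be the space of the candidate, the seed and the blocks up to level $u$. Let $\ket{i,0}\in\mathcal H_u$ be the vector with candidate $i$ and zeros elsewhere, let $\Pi_{u,i}$ be the projector onto it, and let $\Pi_u=\sum_i\Pi_{u,i}$. Operators on $\mathcal H_u$ act as the identity on later blocks.

Lemma~\ref{lem-circuit} implements $f_u$ as a unitary $F_u$ on $\mathcal H_u$. It acts only on the range of $\Pi_{u-1}$, that is, on branches that have passed all earlier filters. Every other branch waits on the incumbent. Algorithm~\ref{alg-trial} is the search routine, and Algorithm~\ref{alg-main} is the policy.

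\begin{algorithm}[ht]
\caption{Search for a better arm. $\mathrm{Trial}(j,\delta,s)$}\label{alg-trial}
\begin{algorithmic}
\State $A_{-K-1}\gets$ a unitary taking $\ket{1,0}$ to $n^{-1/2}\sum_i\ket i\otimes(\gamma\ket0+\sqrt{1-\gamma^2}\ket1)$, with $\gamma=3^{-K-1}/10$;
\For{$u=-K,\ldots,s$}
\State define the circuit $A_u=F_u\,A_{u-1}(2\Pi_{u-1,1}-I)A_{u-1}^\dagger\,(I-2\Pi_{u-1})\,A_{u-1}$;
\EndFor
\State run $F_{s+1}A_s$ on $\ket{1,0}\in\mathcal H_{s+1}$ and measure all registers;
\State \textbf{output} $i$ if the outcome is $\ket{i,0}$ for some $i$, and nothing otherwise.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Bandit policy with arms in superposition}\label{alg-main}
\begin{algorithmic}
\State $S\gets\lceil\log_9n\rceil$; \ $j\gets$ a uniformly random arm;
\For{epoch $k=-S,-S+1,\ldots$}
\For{stage $\ell=S-1,S-2,\ldots,0$, skipping those with $k+\ell<0$,}
\For{$1600(\ell+1)$ repetitions}
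\State run $\mathrm{Trial}(j,2^{-k-\ell},S-\ell)$; if it outputs an arm $i$, then $j\gets i$;
\EndFor
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Each level of the recursion roughly triples the surviving amplitude and then filters it. The three kinds of filter have different roles. Levels $u\le0$ discard clearly worse arms, along a geometric grid of resolutions, while their amplitudes are still small. This makes the cost of revisiting a bad arm summable over the epochs. Levels $1,\ldots,s$ give the square-root speed-up. The last filter vanishes exactly at $x_i=0$, which makes the probability of accepting a worse arm summable over the epochs, with no need to raise the confidence level over time.

In Algorithm~\ref{alg-main}, stage $\ell$ aims for one of the $9^\ell$ best arms. Larger targets are found faster, so they are searched at a finer resolution.

\section{Theory}

We state the assumptions in Section~\ref{sec-ass}, the upper bound in Section~\ref{sec-main} and the lower bound in Section~\ref{sec-lb}. Section~\ref{sec-lin} treats linear bandits, and Section~\ref{sec-comp} discusses related work. All proofs are in the Appendices.

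\subsection{Assumptions}\label{sec-ass}

\begin{assumption}[Multi-armed bandit]\label{ass-mab}
There are $n\ge2$ arms, and the same oracle $O$ from Definition~\ref{def-oracle} is used in every round.
\end{assumption}

\begin{assumption}[Linear bandit]\label{ass-lin}
In addition, the arms are the elements of a known finite set $\mathcal A\subset\mathbb R^d$, and $\mu_a=\langle a,\theta\rangle$ for an unknown $\theta\in\mathbb R^d$.
\end{assumption}

Ties and arbitrarily small gaps are allowed, and the best mean is unknown. Nothing is assumed about the action of $O_i$ on states other than $\ket0$.

\subsection{Main results}\label{sec-main}

\begin{theorem}\label{thm-main}
Under Assumption~\ref{ass-mab}, let $j_t$ be the incumbent of Algorithm~\ref{alg-main} in round $t$. There is an absolute constant $C>0$ such that
\[
\sup_{T\ge1}R_T\le C\sqrt n\quad\mbox{and}\quad\sum_{t=1}^\infty\E(\Delta_{j_t})\le C\sqrt n .
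\]
\end{theorem}

The policy never stops exploring, and it never eliminates an arm. Its regret is finite because the amplitude it places on each suboptimal arm decays quickly enough.

\subsection{A lower bound}\label{sec-lb}

\begin{proposition}\label{prop-lb}
For all $n\ge2$, all $T\ge1$ and every policy, there is an instance satisfying Assumption~\ref{ass-mab} with $R_T\ge\min\{T,\sqrt n\}/10$.
\end{proposition}

Since $R_T\le T$ always holds, Theorem~\ref{thm-main} and Proposition~\ref{prop-lb} give
\[
\inf_{\mathrm{policies}}\ \sup_{\mathrm{instances}}R_T\asymp\min\{T,\sqrt n\}.
\]

\subsection{Linear bandits}\label{sec-lin}

Theorem~\ref{thm-main} gives $R_T\lesssim|\mathcal A|^{1/2}$ for a linear bandit. The next result does not depend on $|\mathcal A|$.

\begin{theorem}\label{thm-lin}
Suppose that Assumption~\ref{ass-lin} holds.
\begin{itemize}
\item[(i)] For every $\mathcal A$ and $T\ge2$, there is a policy with $R_T\lesssim d\log(2d)\log^2(T)$ on all instances.
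\item[(ii)] For all $d\ge3$ and $T\ge1$, there is a set $\mathcal A$ on which every policy has $R_T\gtrsim d\log(1+T/d)$ for some instance.
\end{itemize}
\end{theorem}

\subsection{Comparisons with existing work}\label{sec-comp}

The closest papers are those of \citet{LiuA,LiuB} and \citet{Hu}. Our upper bounds go below their arm-wise lower bounds. To see how the factor $\log T$ disappears, recall that \citet{Hu} stop a policy once it has called a suboptimal arm too often. Its behaviour is then a low-degree polynomial in the parameter of that arm. For Algorithm~\ref{alg-main}, the degree can grow linearly in $T$ while $\sum_tp_t(i)$ stays bounded. The proof of Theorem~\ref{thm-lin}(ii) takes from \citet{LiuB} the use of quadratic gaps and of a Hardy-type summation. The proof of Theorem~\ref{thm-lin}(i) combines the gradient estimation idea of \citet{Jordan} with phased elimination.

\citet{Wang} identify the best arm with $(\sum_{\Delta_i>0}\Delta_i^{-2})^{1/2}$ calls, up to logarithms, and \citet{Bae} finds an $\varepsilon$-optimal arm with $O(\sqrt n/\varepsilon)$ calls. These results bound the number of calls, but not where they are spent. Using them as black boxes and then committing to the output gives a regret bound of order $n^{1/4}T^{1/2}$, up to logarithms.

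\citet{LZ} allow superposed calls in convex bandits, and \citet{ZWL} consider an analogous oracle for safe linear bandits. \citet{LZ} measure regret at a separately reported classical action and do not charge for the points that are queried. The second bound in Theorem~\ref{thm-main} shows that $O(\sqrt n)$ also holds under that convention.

Several ingredients of our policy are known. Repeatedly improving an incumbent is due to \citet{DH}. Interleaving amplification with error reduction is due to \citet{HMW}, and interleaving it with tests of growing length is due to \citet{Amb}; \citet{Wang} applied the latter to bandits. Probing a costly object with a small amplitude is the principle of interaction-free measurement \citep{Kwiat,LL}. What we add is the round-by-round control of the called arms in Lemma~\ref{lem-trial}, and a schedule whose errors and costs are summable over all resolutions.

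\section{Discussions}

We have shown that superposition over arms changes the minimax regret from $n\log(1+T/n)$ to $\min\{T,\sqrt n\}$. The result concerns bounded rewards. It does not cover unbounded rewards of finite variance, which \citet{Hu} also allow. It also relies on a fixed unitary oracle: with weaker access to the reward randomness, even best-arm identification may admit no speed-up \citep{BKS}.

For linear bandits, our bounds differ by a factor of order $\log(d)\log(T)$ when $T\ge d^2$. The policy in Theorem~\ref{thm-lin}(i) is efficient only in its use of the oracle. We leave both the exact order and a computationally efficient policy open.

\appendix
\section*{Appendices}

Appendix~\ref{app-lem} contains the lemmas, and Appendix~\ref{app-thm} proves the results of Section~3.

\section{Filtering and search lemmas}\label{app-lem}

\begin{lemma}\label{lem-poly}
Let $-1\le a<b\le1$, $b\ge0$ and $\eta\in(0,1/2]$. There is an even real polynomial $P$ of degree $O\{\log(1/\eta)/(b-a)\}$, with $0\le P\le1$ on $[-1,1]$, such that $f(x)=f[a,b,\eta](x)=P\{(1+x)/2\}$ is non-decreasing on $[-1,1]$ and satisfies
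\[
f(a)\le\eta,\qquad f(b)\ge1-\eta\qquad\mbox{and}\qquad f'\le8\eta/(b-a)\ \mbox{ on }[-1,a].
\]
\end{lemma}

\begin{proof}
The map $x\mapsto(1+x)^2/4$ takes $[a,b]$ onto an interval $[w_0-h,w_0+h]\subset[0,1]$ with $(b-a)/8\le h\le1/2$. Choose an odd integer $m\in[8/h,9/h]$ and let $r=\lceil\log_{16}(8/\eta)\rceil$. Let $J(v)=T_m(v)/(mv)$, where $T_m$ is the Chebyshev polynomial. Then $J$ is a polynomial, and $|J(v)|=|\sin(m\arcsin v)|/(m|v|)$ on $[-1,1]$. Hence $|J(v)|\le1/(m|v|)$ there, and $|J(v)|\ge1/2$ for $|v|\le1/m$. Define
\[
P(z)=\frac1Z\int_0^{z^2}J(w-w_0)^{2r}\,dw,\qquad Z=\int_0^1J(w-w_0)^{2r}\,dw\ge\frac2m4^{-r}.
\]
The degree is at most $4rm$, and $f$ is non-decreasing. The region $|w-w_0|\ge h$ contributes at most $2\int_h^\infty(mv)^{-2r}dv\le(2/m)8^{1-2r}\le\eta Z$ to $Z$. This gives the bounds on $f(a)$ and $f(b)$. Finally, for $x\le a$, we have $f'(x)\le8^{-2r}/Z\le m\eta/16\le\eta/h$.
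\end{proof}

We use the following fact from \citet[Corollary~18 and Lemma~19 of the arXiv version]{GSLW}. Let $P$ be an even real polynomial of degree $D$ with $|P|\le1$ on $[-1,1]$. There is a circuit, depending only on $P$, with $O(1)$ extra qubits and $O(D)$ uses of a unitary $U$ and its inverse, with this property: if $\bra0U\ket0=z\in[0,1]$, then its amplitude from the all-zero state to itself is exactly $P(z)$.

\begin{lemma}\label{lem-circuit}
For each filter $f_u$ in Definition~\ref{def-filters}, one can implement, with $O(\deg f_u)$ calls, a unitary
\[
F_u=(I-\Pi_{u-1})+\sum_i\Pi_{u-1,i}\otimes F_{u,i},\qquad\bra0F_{u,i}\ket0=f_u(x_i),
\]
where $F_{u,i}$ acts on block $u$. When $F_u$ or $F_u^\dagger$ is run on a state $\varphi$, each arm $i\ne j$ is called with probability at most $\|\Pi_{u-1,i}\varphi\|^2$ in each round.
\end{lemma}

\begin{proof}
For a $[0,1]$-valued function $g$ of $\omega$, define a gate on the reward register and one qubit by
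\[
V_g=\sum_\omega\ket\omega\bra\omega\otimes\begin{pmatrix}g(\omega)&\sqrt{1-g(\omega)^2}\\ \sqrt{1-g(\omega)^2}&-g(\omega)\end{pmatrix}.
\]
With $\mathsf H$ the Hadamard gate on a further selector qubit, let
\begin{equation}\label{eq-U}
U_{ij}=\mathsf H\big(\ket0\bra0\otimes O_i^\dagger V_yO_i+\ket1\bra1\otimes O_j^\dagger V_{1-y}O_j\big)\mathsf H .
\end{equation}
Then $U_{ij}^\dagger=U_{ij}$ and $\bra0U_{ij}\ket0=(1+x_i)/2$. Each $f_u$ is an even polynomial in $(1+x)/2$, and this polynomial is bounded by $1$ in modulus on $[-1,1]$. The fact above therefore gives $F_{u,i}$.

To obtain $F_u$, control all gates other than the calls on $\Pi_{u-1}$. Implement the middle factor of \eqref{eq-U} as follows. Write $i$ in the arm register if the state is in the range of $\Pi_{u-1,i}$ and the selector is $0$, and write $j$ otherwise. Apply $O$, the controlled gate $V_y$ or $V_{1-y}$, and $O^\dagger$. Then clear the arm register. Outside the range of $\Pi_{u-1}$, the two calls cancel. All these operations commute with every $\Pi_{u-1,i}$, which gives the last claim.
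\end{proof}

\begin{lemma}\label{lem-trial}
$\mathrm{Trial}(j,\delta,s)$ lasts $O\{(3^s+\log n)/\delta\}$ rounds. Let $q_i$ be the probability that it outputs $i$.
\begin{itemize}
\item[(a)] If $x_i\ge x_{i'}>0$, then $q_i\ge q_{i'}$.
\item[(b)] If $x_i\le0$, then $q_i\le\Lambda^{-6}n^{-9}\min\{|x_i|/\delta,\,(\delta/|x_i|)^8\}$.
\item[(c)] If at most $81n/9^s$ arms have $x_i>\delta/2$, then $q_i\ge9^s/(200n)$ whenever $x_i\ge\delta$.
\item[(d)] In every round, an arm $i\ne j$ with $x_i\le0$ is called with probability $O[n^{-1}\min\{1,(\delta/|x_i|)^{3/2}\}]$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1 (length and amplitudes).} For $u\le s$, the circuit contains $3^{s-u}$ copies of $F_u^{\pm1}$. The degree of $f_u$ is $O\{(|u|+1)4^{\min\{u,0\}}/\delta\}$. Level $u$ thus takes $O\{(|u|+1)(3/4)^{|u|}3^s/\delta\}$ rounds, which is summable in $u$. The last filter takes $O\{\log(n)/\delta\}$ rounds.

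Let $\psi_u=A_u\ket{1,0}\in\mathcal H_u$, $\alpha_{u,i}=\langle i,0|\psi_u\rangle$ and $\sigma_u=\|\Pi_u\psi_u\|$. Write $Q_u=2\ket{\psi_u}\bra{\psi_u}-I=A_u(2\Pi_{u,1}-I)A_u^\dagger$. A direct computation gives
\begin{equation}\label{eq-grover}
Q_u(I-2\Pi_u)\psi_u=(1-4\sigma_u^2)\psi_u+2\Pi_u\psi_u .
\end{equation}
Therefore $\alpha_{u,i}=(3-4\sigma_{u-1}^2)f_u(x_i)\alpha_{u-1,i}$. For $-K-1\le u\le s$, we obtain
\begin{equation}\label{eq-alpha}
\alpha_{u,i}=\frac{3^u}{10\sqrt n}\prod_{w=-K}^u\Big(1-\frac43\sigma_{w-1}^2\Big)f_w(x_i),\qquad q_i=\alpha_{s,i}^2f_{s+1}(x_i)^2 .
\end{equation}
Every factor in the product has modulus at most $1$. All filters are non-negative and non-decreasing on $[0,1]$, which proves (a).

\medskip\noindent\textbf{Step 2 (proof of (b)).} Suppose that $x_i\le0$, and let $\nu=\max\{0,\lfloor\log_4(|x_i|/\delta)\rfloor\}\le K$. Then $f_w(x_i)\le\Lambda^{-1}$ for $-\nu<w\le s$. Hence
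\begin{equation}\label{eq-small}
|\alpha_{u,i}|\le n^{-1/2}\,3^u\Lambda^{-(u+\nu)_+}\qquad\mbox{and}\qquad4^{-\nu}\le\min\{1,4\delta/|x_i|\}.
\end{equation}
In particular, $\alpha_{s,i}^2\le n^{-1}\Lambda^{-2\nu}\le n^{-1}\min\{1,\Lambda^2(\delta/|x_i|)^{20}\}$. Lemma~\ref{lem-poly} gives $|f_{s+1}(x_i)|\le\eta_*\min\{1,16|x_i|/\delta\}$. Multiplying these bounds, separately for $|x_i|\le\delta$ and $|x_i|>\delta$, proves (b).

\medskip\noindent\textbf{Step 3 (proof of (c)).} By \eqref{eq-alpha}, $\sigma_u^2\le9^u/100$ for all $u$. Arms with $x_i\le\delta/2$ have $f_w(x_i)\le\Lambda^{-1}$ for $1\le w\le s$. So for $u\ge1$, we also have $\sigma_u^2\le9^u(81\cdot9^{-s}+\Lambda^{-2u})/100$. It follows that
\[
\sum_{u<s}\sigma_u^2\le\frac1{100}\Big(\frac98+\frac{81}8+1\Big)\le\frac18,
\qquad\mbox{so}\qquad\prod_{u<s}\Big(1-\frac43\sigma_u^2\Big)\ge\frac56 .
\]
If $x_i\ge\delta$, then $\prod_{u\le s+1}f_u(x_i)\ge1-2\eta_*-2\sum_u\eta_u\ge0.99$. Now \eqref{eq-alpha} gives (c).

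\medskip\noindent\textbf{Step 4 (proof of (d)).} Inside the recursion, the circuits $A_u^{\pm1}$ act on states other than $\ket{1,0}$ and $\psi_u$. So \eqref{eq-small} does not by itself control the calls.

Expand the recursion fully. Define the \emph{end state} of a copy of $A_u$ to be the state just after it, and that of a copy of $A_u^\dagger$ to be the state just before it. Fix $i\neq j$ with $x_i\le0$. Let $\beta_u$ be the maximum of $\|\Pi_{u,i}\varphi\|$ over the end states $\varphi$ of all copies of $A_u^{\pm1}$. Then $\beta_s=|\alpha_{s,i}|$.

\medskip\noindent\textbf{Step 4.1.} A copy of $A_u^{\pm1}$ with end state $\varphi$ contains three copies of $A_{u-1}^{\pm1}$. Their end states are
\[
\varphi_1=F_u^\dagger\varphi,\qquad\varphi_2=Q_{u-1}\varphi_1\qquad\mbox{and}\qquad\varphi_3=(I-2\Pi_{u-1})\varphi_2 .
\]
Let $\mathcal V_u=\mathrm{span}\{\psi_u,\ket{1,0},\ldots,\ket{n,0}\}\subset\mathcal H_u$. We claim that every end state at level $u$ lies in the tensor product of $\mathcal V_u$ with the later blocks.

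This holds for $u=s$. By \eqref{eq-grover} and Lemma~\ref{lem-circuit}, $F_u^\dagger$ maps $\mathcal V_u$ into the tensor product of $\mathcal V_{u-1}$ with block $u$. Both $Q_{u-1}$ and $I-2\Pi_{u-1}$ preserve $\mathcal V_{u-1}$. The claim follows by downward induction.

\medskip\noindent\textbf{Step 4.2.} For $u\le0$, we have $\sigma_u\le1/10$. For $1\le u\le s$, we have $\sigma_u\le1-\eta_u$, because $f_u\le1-\eta_u$. In both cases,
\begin{equation}\label{eq-bad}
(1-\sigma_u^2)^{-1/2}\le\Lambda^{1+(u-1)_+/2}.
\end{equation}
By Step~4.1, we may write $\varphi=\Pi_u\varphi+(I-\Pi_u)\psi_u\otimes\xi$, where $\|\xi\|\le(1-\sigma_u^2)^{-1/2}$. The projector $\Pi_{u-1,i}$ commutes with $F_u$ and with $\Pi_u$, and $\Pi_{u-1,i}\Pi_u=\Pi_{u,i}$. Also, $\|\Pi_{u-1,i}\psi_u\|\le3|\alpha_{u-1,i}|$ by \eqref{eq-grover}. Therefore
\[
\|\Pi_{u-1,i}\varphi_1\|=\|\Pi_{u-1,i}\varphi\|\le\beta_u+3|\alpha_{u-1,i}|(1-\sigma_u^2)^{-1/2}.
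\]
From the form of $Q_{u-1}$,
\[
\|\Pi_{u-1,i}\varphi_3\|=\|\Pi_{u-1,i}\varphi_2\|\le\|\Pi_{u-1,i}\varphi_1\|+2|\alpha_{u-1,i}| .
\]
Hence $\beta_{u-1}\le\beta_u+5|\alpha_{u-1,i}|(1-\sigma_u^2)^{-1/2}$. Summing, and using \eqref{eq-small} and \eqref{eq-bad}, we get
\[
\max_u\beta_u\le\frac{5\Lambda}{\sqrt n}\sum_{u\in\mathbb Z}3^u\Lambda^{-(u+\nu)_+/2}\lesssim\frac{3^{-\nu}}{\sqrt n}.
\]
Every call belongs to a copy of some $F_u^{\pm1}$, $u\le s+1$, which is adjacent to an end state of level $u-1$. By Lemma~\ref{lem-circuit}, arm $i$ is then called with probability at most $\beta_{u-1}^2\lesssim9^{-\nu}/n$. Since $9^{-\nu}\le(4^{-\nu})^{3/2}$, claim (d) follows from \eqref{eq-small}.
\end{proof}

The last lemma is needed only for linear bandits.

\begin{lemma}\label{lem-grad}
Under Assumption~\ref{ass-lin}, let $\mathcal B\subset\mathcal A$, $|\mathcal B|\ge2$ and $\varepsilon\in(0,1]$. With $O\{d\log(2d)/\varepsilon\}$ calls, all supported on $\mathcal B$, one can obtain $\widehat\theta$ such that $\max_{a,a'\in\mathcal B}|\langle a-a',\widehat\theta-\theta\rangle|\le\varepsilon$ with probability at least $2/3$.
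\end{lemma}

\begin{proof}
Let $\mathcal K=\mathrm{conv}(\mathcal B-\mathcal B)$, a symmetric convex body in its span, which has dimension $r\le d$. We project $\theta$ onto this span, so that the error in the statement is $\|\widehat\theta-\theta\|_{\mathcal K^\circ}$. Let $g_1,\ldots,g_r$ be independent standard Gaussians. The $MM^*$ estimate \citep{FTJ,Pisier} gives a basis $(v_b)$ of the span, with dual basis $(v_b^*)$, such that
\[
\E\Big\|\sum_bg_bv_b\Big\|_{\mathcal K}\cdot\E\Big\|\sum_bg_bv_b^*\Big\|_{\mathcal K^\circ}\lesssim r\log(2r).
\]
Rescale so that the first factor is $10^{-4}$. For $e\in\{\pm1\}^{r\times N}$, let $x(e)=N^{-1/2}\sum_{b,l}e_{bl}v_b$. By Markov's inequality and the central limit theorem, for large $N$ at most a fraction $2\cdot10^{-4}$ of these points lie outside $\mathcal K$. Let $\tilde x(e)=x(e)$ if $x(e)\in\mathcal K$, and $\tilde x(e)=0$ otherwise.

Write $\tilde x(e)=\sum_{a,a'\in\mathcal B}\lambda_e(a,a')(a-a')$ for a probability vector $\lambda_e$. Controlled on $e$, prepare $\sum\lambda_e(a,a')^{1/2}\ket{a,a'}$, apply $U_{aa'}$ from \eqref{eq-U}, and undo the preparation. This takes two calls supported on $\mathcal B$. The block of this unitary with all ancillas zero is
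\[
H=\sum_e\frac{1+\langle\tilde x(e),\theta\rangle}2\ket e\bra e .
\]
Given such a block, $\exp(\mathrm i\tau H)$ can be applied to any fixed accuracy with $O(\tau+1)$ uses \citep{LC}. Apply it to the uniform superposition over $e$, with error at most $0.01$.

Replacing $\tilde x$ by $x$ changes the resulting state by at most $2(2\cdot10^{-4})^{1/2}<0.03$. After this replacement it is a product state, in which qubit $(b,l)$ has relative phase $\tau\langle v_b,\theta\rangle/\sqrt N$. Pauli measurements then give independent signs $Y_{bl}$ with means $\sin(\tau\langle v_b,\theta\rangle/\sqrt N)$. Let $\widehat\theta=(\tau\sqrt N)^{-1}\sum_{b,l}Y_{bl}v_b^*$.

As $N\to\infty$, $\widehat\theta-\theta$ converges in law to $\tau^{-1}\sum_bg_bv_b^*$. The convergence is uniform in $\theta$, since $|\langle v_b,\theta\rangle|\le\|v_b\|_{\mathcal K}$. Take $\tau=Cd\log(2d)/\varepsilon$ with $C$ large, and then take $N$ large, which costs no calls. By Markov's inequality, the failure probability is at most $0.2+0.04$.
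\end{proof}

\section{Proofs of main results}\label{app-thm}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Note that $9^{S-1}<n\le9^S$. An epoch has at most $1600S^2\le1600n$ trials. By Lemma~\ref{lem-trial}, the length of epoch $k$ is at most a constant times
\begin{equation}\label{eq-length}
\sum_{\ell=0}^{S-1}(\ell+1)(3^{S-\ell}+S)2^{k+\ell}\lesssim2^k(3^S+S^22^S)\lesssim2^k\sqrt n .
\end{equation}

\medskip\noindent\textbf{Step 1 (reduction to the incumbent).} Consider one round of $\mathrm{Trial}(j,\delta,s)$. Arms with $\Delta_i\le2\Delta_j$ contribute at most $2\Delta_j$ to its regret. Every other arm has $x_i\le-\Delta_i/2$. By Lemma~\ref{lem-trial}(d), these arms together contribute at most a constant times
\[
\frac\delta n\sum_{i:\,\Delta_i>0}\min\big\{\Delta_i/\delta,\,(\delta/\Delta_i)^{1/2}\big\}.
\]
Multiplying by the length of the trial cancels the leading $\delta$. For fixed $i$ and $\ell$, the sum of the minimum over $\delta=2^{-k-\ell}$, $k\in\mathbb Z$, is $O(1)$. So the total contribution of such arms is at most a constant times $\sum_{\ell<S}(\ell+1)(3^{S-\ell}+S)\lesssim\sqrt n$. Hence
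\[
\sup_TR_T\le2\sum_{t\ge1}\E(\Delta_{j_t})+O(\sqrt n),
\]
and it remains to prove the second bound of the theorem.

\medskip\noindent\textbf{Step 2 (slips).} Call a replacement of the incumbent that increases its gap a \emph{slip}. Sum the bound in Lemma~\ref{lem-trial}(b) over all pairs $(j,i)$, all positions of a trial within an epoch, and all epochs. The minimum in that bound sums to at most $4$ over dyadic $\delta$. Therefore, given any history up to the start of a trial,
\begin{equation}\label{eq-slip}
\P(\mbox{a slip ever occurs from then on})\le n^2\cdot1600n\cdot4\Lambda^{-6}n^{-9}\le2^{-11}/n .
\end{equation}
Let $Z_k$ be the sum of the increases of the gap in epoch $k$. By Lemma~\ref{lem-trial}(b), the increase in one trial has eighth moment at most $\Lambda^{-6}n^{-8}\delta^8=(2^{-15}\delta/n)^8$. Minkowski's inequality gives
\begin{equation}\label{eq-Z}
\|Z_k\|_8\le\sum_{\ell\ge0}1600(\ell+1)2^{-15}2^{-k-\ell}/n\le2^{-k}/n .
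\end{equation}

\medskip\noindent\textbf{Step 3 (progress in one epoch).} Call an arm \emph{$(k,\ell)$-good} if fewer than $9^\ell$ arms exceed its mean by more than $2^{-k-\ell}$. Every arm is $(k,\ell)$-good if $\ell=S$ or $k+\ell<0$. For $\ell<S$, the property is equivalent to having gap at most $\Delta_{(9^\ell)}+2^{-k-\ell}$. The incumbent can lose it only through a slip.

Consider a trial in stage $\ell$ of epoch $k$ whose incumbent is $(k,\ell+1)$-good but not $(k,\ell)$-good. Here $\delta=2^{-k-\ell}$ and $s=S-\ell$. Fewer than $9^{\ell+1}\le81n/9^s$ arms have $x_i>\delta/2$, and each of the $9^\ell$ best arms has $x_i>\delta$. By Lemma~\ref{lem-trial}(c), the trial outputs one of the $9^\ell$ best arms with probability at least $9^S/(200n)\ge1/200$. All these arms are $(k,\ell)$-good.

Let $\mathcal E_k$ be the event that, for some $\ell<S$, the incumbent at the end of epoch $k$ is not $(k,\ell)$-good. Suppose that $\mathcal E_k$ occurs with no slip in the epoch. Take the first stage $\ell$ that ends with an incumbent that is not $(k,\ell)$-good. Then all $1600(\ell+1)$ trials of this stage are of the kind just considered, and all of them fail. By \eqref{eq-slip}, given any history before epoch $k$,
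\begin{equation}\label{eq-fail}
\P(\mathcal E_k)\le2^{-11}+\sum_{\ell\ge0}e^{-8(\ell+1)}\le2^{-10}.
\end{equation}

\medskip\noindent\textbf{Step 4 (moments of the gap).} Fix $0\le\ell<S$. Let $X_k=(\Delta_j-\Delta_{(9^\ell)})_+$, where $j$ is the incumbent at the start of epoch $k$. Then
\[
X_{k+1}\le2^{-k-\ell}+X_k\mathbf 1_{\mathcal E_k}+Z_k .
\]
Use \eqref{eq-Z} and \eqref{eq-fail}, together with $2^\ell\le n$ and $2^{-10/8}\le3/7$. This gives
\[
\|X_{k+1}\|_8\le2\cdot2^{-k-\ell}+\tfrac37\|X_k\|_8 .
\]
Since $X_{-S}\le1$, induction yields $\|X_k\|_8\le28\cdot2^{-k-\ell}$ for all $k\ge-S$. Let $D_k$ be the largest gap of an incumbent in epoch $k$. As $D_k\le\Delta_{(9^\ell)}+X_k+Z_k$, we have
\begin{equation}\label{eq-moment}
\big\|(D_k-\Delta_{(9^\ell)})_+\big\|_8\le29\cdot2^{-k-\ell}.
\end{equation}

\medskip\noindent\textbf{Step 5 (the chance of visiting a scale).} For integers $v\ge0$, define
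\[
\mathcal U_v=\{i:\Delta_i\le2^{-v}\},\quad\mathcal W_v=\mathcal U_v\setminus\mathcal U_{v+1},\quad m_v=|\mathcal U_v|\ge1,\quad\pi_v=|\mathcal W_v|/m_v .
\]
In the absence of slips, the incumbent can visit $\mathcal W_v$ only if its first entrance to $\mathcal U_v$ is in $\mathcal W_v$. This entrance is either the uniform initial choice or the output of a trial with $j\notin\mathcal U_v$. In the latter case, all arms of $\mathcal U_v$ have $x_i>0$, and $\mathcal W_v$ consists of the worst of them. Lemma~\ref{lem-trial}(a) then gives $\sum_{i\in\mathcal W_v}q_i\le\pi_v\sum_{i\in\mathcal U_v}q_i$. So the first entrance is in $\mathcal W_v$ with probability at most $\pi_v$. If $\mathcal W_v\ne\emptyset$, then $\pi_v\ge1/n$, and \eqref{eq-slip} gives
\begin{equation}\label{eq-visit}
\P(\mbox{the incumbent is ever in }\mathcal W_v)\le2\pi_v .
\end{equation}

\medskip\noindent\textbf{Step 6 (the cost of one scale).} Fix $v$ with $\mathcal W_v\ne\emptyset$, and let $\ell$ be the largest integer with $9^\ell\le m_{v+2}$. Since $m_{v+2}<n$, we have $\ell<S$. Moreover, $\Delta_{(9^\ell)}\le2^{-v-2}$ and $2^{-\ell}\le2m_{v+2}^{-1/4}$.

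If the incumbent is in $\mathcal W_v$ during epoch $k$, then $D_k-\Delta_{(9^\ell)}>2^{-v-2}$. By \eqref{eq-moment} and \eqref{eq-visit}, this has probability at most $\min\{2\pi_v,(116\cdot2^{v-\ell-k})^8\}$. Use \eqref{eq-length}, and split the sum over $k$ at $2^k=2^{v-\ell}\pi_v^{-1/8}$. We obtain
\[
\sum_{t\ge1}\E\big(\Delta_{j_t}\mathbf 1\{j_t\in\mathcal W_v\}\big)
\lesssim2^{-v}\sqrt n\sum_{k\in\mathbb Z}2^k\min\{\pi_v,2^{8(v-\ell-k)}\}
\lesssim\sqrt n\,\pi_v^{7/8}m_{v+2}^{-1/4}.
\]

\medskip\noindent\textbf{Step 7 (summing over the scales).} For an integer $g\ge0$, let $\mathcal I_g=\{v:2^g\le m_{v+2}<2^{g+1}\}$. This is an interval, because $m_v$ is non-increasing. Its first two elements contribute at most $2$ to $\sum_{v\in\mathcal I_g}\pi_v^{7/8}$. Every other $v\in\mathcal I_g$ has $2^g\le m_v<2^{g+1}$, and hence $\pi_v^{7/8}\le|\mathcal W_v|2^{-7g/8}$. The sizes $|\mathcal W_v|$ of these scales add up to less than $2^{g+1}$. Therefore
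\[
\sum_{v\ge0}\pi_v^{7/8}m_{v+2}^{-1/4}\le\sum_{g\ge0}(2+2\cdot2^{g/8})2^{-g/4}\lesssim1 .
\]
Every suboptimal arm lies in some $\mathcal W_v$. Thus $\sum_t\E(\Delta_{j_t})\lesssim\sqrt n$, as required.
\end{proof}

For the lower bounds, we defer all measurements, so that the policy is in a pure state $\Psi_t$ just before the $t$th call. For two instances $O$ and $O'$, replacing one call at a time gives the hybrid inequality of \citet{BBBV},
\begin{equation}\label{eq-hybrid}
\|\Psi_t-\Psi_t'\|\le\sum_{t'<t}\Big\{\sum_ip_{t'}(i)\|O_i-O_i'\|^2\Big\}^{1/2},
\end{equation}
where $p_{t'}$ is computed under $O$.

\begin{proof}[Proof of Proposition~\ref{prop-lb}]
Let the reward register be one qubit, with $y(\omega)=\omega$. In instance $0$, every arm is the identity. In instance $i\ge1$, arm $i$ is the bit flip and the others are the identity, so all other arms have gap $1$. Indicating the instance by a superscript, \eqref{eq-hybrid} gives
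\[
p^{(i)}_t(i)^{1/2}\le p^{(0)}_t(i)^{1/2}+2\sum_{t'<t}p^{(0)}_{t'}(i)^{1/2}.
\]
Taking Euclidean norms over $i$, we get $\sum_ip_t^{(i)}(i)\le(2t-1)^2$. Averaged over $i$, the regret in round $t$ is therefore at least $1/2$ whenever $2t-1\le\sqrt{n/2}$. For $n\ge2$, at least $\sqrt n/5$ positive integers $t$ satisfy this condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lin}]
\textbf{Step 1 (upper bound).} Repeat the procedure of Lemma~\ref{lem-grad} $O(\log T)$ times. Select an output that is within $2\varepsilon$ of more than half of the outputs in $\|\cdot\|_{\mathcal K^\circ}$, if there is one. By Hoeffding's inequality, this gives error at most $3\varepsilon$ with probability at least $1-T^{-2}$.

Let $\mathcal B_0=\mathcal A$. In phase $k\ge0$, obtain in this way an estimate $\widehat\theta$ with accuracy $2^{-k-2}$ on $\mathcal B_k$, and set
\[
\mathcal B_{k+1}=\Big\{a\in\mathcal B_k:\max_{a'\in\mathcal B_k}\langle a'-a,\widehat\theta\rangle\le2^{-k-2}\Big\}.
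\]
If one arm remains, it is played until the end. Phase $k$ takes $O\{2^kd\log(2d)\log T\}$ rounds. We may assume that it takes at least $2^k$ rounds, so $O(\log T)$ phases begin.

While the estimates are accurate, $\mathcal B_k$ contains an optimal arm, and all its arms have gap at most $2^{-k}$. Each phase then costs $O\{d\log(2d)\log T\}$. Inaccurate estimates add $O(T\cdot T^{-2}\log T)$. This proves (i).

\medskip\noindent\textbf{Step 2 (instances for the lower bound).} Let $m=d-2$, and let $\Gamma\subset[0,1]^m$ be a finite grid of mesh $\zeta$. The arms are $(1,z,\|z\|^2)\in\mathbb R^d$, $z\in\Gamma$. For $\phi\in[0,1]^m$, let
\[
\mu_z(\phi)=\frac34-\frac{\|z-\phi\|^2}{2m}\in\Big[\frac14,\frac34\Big],
\]
which is linear in the arm. Let $O_z(\phi)$ rotate a reward qubit by the angle $\arcsin\sqrt{\mu_z(\phi)}$. Then $\|O_z(\phi)-O_z(\phi')\|\le2|\mu_z(\phi)-\mu_z(\phi')|$.

Draw $\phi$ uniformly. Define $\rho_{t,b}(\phi)^2=\sum_zp_t^\phi(z)(z_b-\phi_b)^2$ and $u_t^2=m^{-1}\sum_b\E\{\rho_{t,b}(\phi)^2\}>0$. The average regret is at least $\frac12\sum_{t\le T}u_t^2-T\zeta^2$.

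\medskip\noindent\textbf{Step 3 (one round).} Fix $h\in(0,1/2]$ and a coordinate $b$. For $\phi$ with $\phi_b\le1-h$, let $\phi'$ be $\phi$ with $h$ added to coordinate $b$. Then $|\mu_z(\phi)-\mu_z(\phi')|\le h(|z_b-\phi_b|+h)/m$.

Let $\Pi$ project onto the arms with $z_b<\phi_b+h/2$. Chebyshev's inequality gives $\|(I-\Pi)\Psi_t^\phi\|\le2\rho_{t,b}(\phi)/h$ and $\|\Pi\Psi_t^{\phi'}\|\le2\rho_{t,b}(\phi')/h$. Together with \eqref{eq-hybrid}, this yields
\[
1=\|\Psi_t^\phi\|\le\frac{2h}m\sum_{t'<t}\{\rho_{t',b}(\phi)+h\}+\frac2h\{\rho_{t,b}(\phi)+\rho_{t,b}(\phi')\}.
\]
Integrate over $\{\phi_b\le1-h\}$, average over $b$, and apply the Cauchy--Schwarz inequality. With $\bar u_t=t^{-1}\sum_{t'\le t}u_{t'}$, we get
\[
\frac12\le\frac{2ht}m(\bar u_t+h)+\frac{4u_t}h .
\]
If $u_t\le1/32$, choosing $h=16u_t$ gives $u_t\bar u_t+16u_t^2\ge m/(128t)$. Otherwise, $16u_t^2\ge1/64$. In both cases, $u_t\bar u_t+16u_t^2\ge\min\{1,m/t\}/128$.

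\medskip\noindent\textbf{Step 4 (summation).} Hardy's inequality states that $\sum_{t\le T}\bar u_t^2\le4\sum_{t\le T}u_t^2$, so $\sum_{t\le T}u_t\bar u_t\le2\sum_{t\le T}u_t^2$. Consequently,
\[
18\sum_{t\le T}u_t^2\ge\frac1{128}\sum_{t\le T}\min\{1,m/t\}\ge\frac m{128}\log(1+T/m).
\]
Since $d/3\le m\le d$, taking $\zeta$ small enough, depending only on $d$ and $T$, proves (ii).
\end{proof}

\end{document}
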